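\documentclass[a4paper]{scrartcl}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[UKenglish]{babel}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{quest}[thm]{Question}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\supnorm}[1]{\|#1\|_{\infty}}
\DeclareMathOperator{\lip}{Lip}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\osc}{osc}

\title{Optimal porosity for non-expansive, Banach space mappings.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $C$ be a closed, bounded, convex subset of a Banach space. Dymond proved that, apart from a $\sigma$-lower porous set of exceptions, a non-expansive mapping $C\to C$ has local Lipschitz constant one off a meagre subset of $C$. We show that this subset is $\sigma$-$t^{p}$-upper porous for every $p<1$. More generally, we characterise the pairs of porosity gauges which can be used for the two exceptional sets. We also answer a question of Dymond in the negative: in a suitable reflexive space, the typical mapping has local Lipschitz constant zero on a set which is not $\sigma$-upper porous. In separable Hilbert spaces, by contrast, no points of $C$ need to be excluded.
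\end{abstract}

\section{Introduction}
Throughout, $C$ is a closed, bounded, convex subset of a Banach space $X$ with at least two points, and $\M=\M(C)$ is the complete metric space of non-expansive mappings $C\to C$ with the supremum metric. Banach's fixed point theorem applies to the strict contractions in $\M$, but these are rare. De Blasi and Myjak~\cite{DBM} proved that they form a $\sigma$-porous set when $X$ is a Hilbert space. Bargetz and Dymond~\cite{BD}, answering a question of Reich, proved the same for every Banach space.

It is then natural to ask where in $C$ the Lipschitz constant one is seen. With $\lip(f,x)$ denoting the local Lipschitz constant defined in \eqref{eq:lip}, put
\[
R(f):=\{x\in C\colon \lip(f,x)=1\}.
\]
Dymond~\cite[Theorem~1.2]{D} showed that $R(f)$ is residual in $C$ for all $f$ outside a $\sigma$-lower porous subset of $\M$; the separable case is in~\cite{BD}. He also found that one exceptional set can be traded against the other~\cite[Theorem~1.3]{D}. If the gauges $\phi,\xi$ satisfy $\phi(t)\xi(t)\geq t/K$, then $C\setminus R(f)$ is $\sigma$-$\phi$-upper porous for all $f$ outside a $\sigma$-$\xi$-lower porous set. The endpoint of this scale was left open.

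\begin{quest}[{Dymond~\cite[Question~2.3]{D}}]\label{q}
Is $C\setminus R(f)$ always $\sigma$-upper porous for residually many $f\in\M$?
\end{quest}

Related theorems are known for geodesic spaces~\cite{BDR}, for unbounded domains~\cite{BRT} and for non-differentiability~\cite{DM}. We know of no earlier improvement of the two theorems of~\cite{D} in their own setting. Our first result improves the set of exceptional points at no cost in $\M$.

\begin{thm}\label{thm:main}
For every $X$ and $C$ there is a $\sigma$-lower porous set $\NN\subseteq\M$ such that $C\setminus R(f)$ is $\sigma$-$t^{p}$-upper porous for all $f\in\M\setminus\NN$ and all $p\in(0,1)$.
\end{thm}

This is a case of the following exact form of the trade-off. A \emph{gauge} is a strictly increasing, concave function $(0,\infty)\to(0,\infty)$ with limit $0$ at $0$.

\begin{thm}\label{thm:gauges}
For gauges $\phi$ and $\xi$ the following are equivalent.
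\begin{enumerate}[(i)]
\item For every $X$ and $C$ there is a $\sigma$-$\xi$-lower porous set $\NN\subseteq\M$ such that $C\setminus R(f)$ is $\sigma$-$\phi$-upper porous for all $f\in\M\setminus\NN$.
\item There is $c>0$ such that $\phi(t)\xi(t)^{c}\geq t$ for all sufficiently small $t>0$.
\end{enumerate}
\end{thm}

A single set $C$ shows the necessity of (ii) for all pairs of gauges. It also gives a strong negative answer to Question~\ref{q}.

\begin{thm}\label{thm:no}
There are a separable, reflexive Banach space $X$ and a closed, bounded, convex set $C\subseteq X$ such that, for residually many $f\in\M$, the set
\[
R_{0}(f):=\{x\in C\colon\lip(f,x)=0\}
\]
is not $\sigma$-upper porous in $C$.
\end{thm}

The strongest conceivable conclusion is $R(f)=C$. It holds in separable Hilbert spaces, and in finite dimensions it can fail, but only on the boundary.

\begin{thm}\label{thm:all}
\begin{enumerate}[(a)]
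\item If $X$ is a separable Hilbert space, then $R(f)=C$ for all $f$ outside a $\sigma$-lower porous subset of $\M$.
\item If $C$ is finite-dimensional, then $R(f)$ contains the relative interior of $C$ for all $f$ outside a $\sigma$-lower porous subset of $\M$.
\item There is a finite-dimensional $C$ such that $R(f)\neq C$ for all $f$ in a non-empty open subset of $\M$.
\end{enumerate}
\end{thm}

The positive results rest on the perturbations in Section~\ref{sec:perturb}. The negative results rest on Section~\ref{sec:rigid}, where we construct operators which attain their norm only in directions in which $C$ is very thin, and show that non-expansive mappings near them have little freedom. The theorems are proved in Section~\ref{sec:porosity}.

\section{Preliminaries and Notation.}
\subsection{General notation.}
All spaces are real and all balls are closed. We write $B(x,r)$ for a ball in the metric space at hand, usually $C$ or $\M$, and $B_{X}(x,r)$ for a ball in $X$. A set is \emph{$s$-separated} if distinct points of it are at least $s$ apart, and \emph{$s$-dense} if every point of the space is within $s$ of one of its points. Maximal $s$-separated sets are $s$-dense. We put $\osc(p,A):=\diam p(A)$ and
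\begin{equation}\label{eq:lip}
\lip(f,x,\rho):=\sup_{y\in B(x,\rho)\setminus\{x\}}\frac{\norm{f(y)-f(x)}}{\norm{y-x}},\qquad \lip(f,x):=\lim_{\rho\to0}\lip(f,x,\rho).
\end{equation}
A mapping on a convex set is $L$-Lipschitz if every segment can be cut into finitely many closed pieces on which it is $L$-Lipschitz; we use this without comment.

The set $C\setminus R(f)$ is the union of the sets
\[
F_{\lambda,\rho}(f):=\{x\in C\colon\lip(f,x,\rho)\leq\lambda\}
\]
over rational $\lambda\in(0,1)$ and $\rho=1/m$, $m\in\N$.

\begin{lemma}\label{lem:stable}
Let $g\in\M$ and $\gamma,z\in C$ satisfy $\norm{g(z)-g(\gamma)}\geq\lambda\norm{z-\gamma}+5r$ and $\norm{z-\gamma}+r\leq\rho$, where $r>0$. Then $B(\gamma,r)\cap F_{\lambda,\rho}(h)=\emptyset$ for every $h\in B(g,r)$.
\end{lemma}
\begin{proof}
For $x\in B(\gamma,r)$ we have $\norm{h(z)-h(x)}\geq\lambda\norm{z-\gamma}+2r>\lambda\norm{z-x}$.
\end{proof}

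\subsection{Porosity and $\sigma$-porosity.}
A gauge $\phi$ is subadditive, satisfies $\phi(at)\leq a\phi(t)$ for $a\geq1$, and is bounded below near $0$ by a positive multiple of $t$.

A subset $P$ of a metric space is \emph{$\phi$-upper porous at} $x$ if there is $K$ such that, for arbitrarily small $r>0$, some ball $B(z,r)$ with $\dist(x,z)\leq K\phi(r)$ misses $P$. If this holds for all sufficiently small $r$, then $P$ is \emph{$\phi$-lower porous at} $x$. A set has one of these properties if it has it at each of its points. The prefix $\sigma$ indicates a countable union, and $\phi(t)=t$ is omitted from the notation. By \cite[Lemma~2.2]{D} these notions agree with those of~\cite{D}.

For any function $\psi$ tending to $0$ at $0$, we call $P$ \emph{$\langle\psi\rangle$-porous} if it satisfies the definition of $\psi$-upper porosity with $K=1$. The next lemma is due to Zaj\'{\i}\v{c}ek~\cite{Z}; we recall its short proof.

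\begin{lemma}\label{lem:zaj}
If $\phi^{(n)}$ is the $n$-fold iterate of a gauge $\phi$, then every $\langle\phi^{(n)}\rangle$-porous set is $\sigma$-$\phi$-upper porous.
\end{lemma}
\begin{proof}
We use induction on $n$. Let $P$ be $\langle\phi^{(n+1)}\rangle$-porous. Let $P_{m}$ be the result of removing from $P$ all balls $B(z,\phi(r))$ with $r<1/m$ and $B(z,r)\cap P=\emptyset$. The removed balls show that $P_{m}$ is $\langle\phi^{(n)}\rangle$-porous and that $P\setminus\bigcup_{m}P_{m}$ is $\langle\phi\rangle$-porous.
\end{proof}

\subsection{Discussion of the main theorems.}
For $\phi(t)=t^{p}$ and $\xi(t)=t^{q}$ with $p,q\in(0,1]$, the hypothesis of \cite[Theorem~1.3]{D} is $p+q\leq1$, whereas condition (ii) is $p<1$. When $q<1$, this gain could also be had by combining~\cite{D} with Lemma~\ref{lem:zaj}. At the endpoint $q=1$, which is Theorem~\ref{thm:main}, the results of~\cite{D} give only meagreness.

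Theorem~\ref{thm:gauges} shows that $t^{p}$ in Theorem~\ref{thm:main} cannot be replaced by any gauge of the form $t^{1-o(1)}$. Theorem~\ref{thm:no} shows that the hypothesis $\phi(t)/t\to\infty$ of \cite[Corollary~2.5]{D} cannot be dropped.

We have not determined whether separability is needed in Theorem~\ref{thm:all}(a), nor whether $C$ in Theorem~\ref{thm:no} can be compact or a ball.

\section{Perturbation of non-expansive mappings.}\label{sec:perturb}
Our statements are invariant under translations and dilations of $C$. In this section we therefore assume that $C$ contains $0$ and a unit vector $u$, and we write $D:=\diam C\geq1$. Every point of $C$ then has points of $C$ at each distance in $(0,1/2]$.

\subsection{Banach spaces.}
For $\mu=1$ and $f$ the identity, the next lemma is essentially \cite[Lemma~3.1]{D}. The gain comes from taking $\mu<1$, which shortens the transition region.

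\begin{lemma}\label{lem:flat}
Let $\mu\in(0,1]$, $\eps\in(0,1)$, $\delta>0$ and $s:=\delta\eps^{-\mu}$. Let $f\in\M$ and let $\Gamma\subseteq C$ be $3s$-separated. Suppose that every $\gamma\in\Gamma$ satisfies
\begin{equation}\label{eq:tame}
\norm{f(z)-f(\gamma)}\leq\mu\norm{z-\gamma}\quad\text{for all $z\in C$ with }\delta\leq\norm{z-\gamma}\leq s.
\end{equation}
Then there is a $(1-\eps)^{-1}$-Lipschitz mapping $f_{1}\colon C\to C$ with $\supnorm{f_{1}-f}\leq\delta$, which equals $f(\gamma)$ on $B(\gamma,\delta)$ for each $\gamma\in\Gamma$ and equals $f$ outside $\bigcup_{\gamma\in\Gamma}B(\gamma,s)$.
\end{lemma}
\begin{proof}
Put $w(t):=(\delta/t)^{1/\mu}$. Let $\psi:=0$ on $[0,\delta]$ and $\psi:=(1-w)/(1-\eps)$ on $[\delta,s]$, so that $\psi(s)=1$. Define
\[
f_{1}(z):=f(\gamma)+\psi(\norm{z-\gamma})(f(z)-f(\gamma))\qquad\text{for }z\in B(\gamma,s),\ \gamma\in\Gamma,
\]
and $f_{1}:=f$ elsewhere. Since $t(1-\psi(t))\leq\delta$, we have $\supnorm{f_{1}-f}\leq\delta$.

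Suppose that $t:=\norm{y-\gamma}$ and $t':=\norm{z-\gamma}$ satisfy $\delta\leq t\leq t'\leq s$. Bernoulli's inequality gives $\mu t'(w(t)-w(t'))\leq w(t)(t'-t)$. Hence
\[
\norm{f_{1}(z)-f_{1}(y)}\leq\psi(t)\norm{z-y}+(\psi(t')-\psi(t))\mu t'\leq\frac{\norm{z-y}}{1-\eps}.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:banach}
Let $0<\lambda<\mu<1$, $\kappa:=(\mu-\lambda)/2$, $0<\delta\leq\eps\leq\kappa$ and $s:=\delta\eps^{-\mu}$. For every $f\in\M$ there are $g\in B(f,(D+2)\eps)$ and a $3s$-dense set $\Gamma\subseteq C$ such that each $\gamma\in\Gamma$ admits $z\in B(\gamma,s)$ with
\[
\norm{g(z)-g(\gamma)}\geq\lambda\norm{z-\gamma}+\kappa\delta.
\]
\end{lemma}
\begin{proof}
Let $\Gamma$ be a maximal $3s$-separated subset of $C$ and let $\Gamma'$ consist of those $\gamma\in\Gamma$ which satisfy \eqref{eq:tame}. Apply Lemma~\ref{lem:flat} to $\Gamma'$ and put
\[
g(z):=(1-\eps)f_{1}(z)+\sum_{\gamma\in\Gamma'}(\delta-\norm{z-\gamma})_{+}\,u.
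\]
The values of $g$ lie in $(1-\eps)C+\eps C=C$. It is non-expansive because $f_{1}$ is constant on each $B(\gamma,\delta)$, $\gamma\in\Gamma'$, and clearly $\supnorm{g-f}\leq(D+2)\eps$.

For $\gamma\in\Gamma'$, any $z$ at distance $\delta$ from $\gamma$ will do. For $\gamma\in\Gamma\setminus\Gamma'$, take $z$ violating \eqref{eq:tame}. Then $g=(1-\eps)f$ at both points, and $(1-\eps)\mu\geq\lambda+\kappa$.
\end{proof}

\subsection{Hilbert spaces.}
Kirszbraun's theorem states that a Lipschitz mapping from a subset of a Hilbert space $X$ into $X$ extends to $X$ with the same Lipschitz constant. Composing with the nearest point projection $\pi\colon X\to C$, we can keep the values in $C$.

For $x\in\ell_{2}$ let $\tau_{n}(x):=(\sum_{i\geq n}x_{i}^{2})^{1/2}$.

\begin{lemma}\label{lem:tail}
For every $\kappa>0$ there are $c\in(0,1)$ and a $(1+\kappa)$-Lipschitz mapping $\Psi\colon\ell_{2}\to\ell_{2}$ such that, for all $x$, we have $\norm{\Psi(x)-x}\leq1$, and $\tau_{n}(\Psi(x))=0$ whenever $\tau_{n}(x)\leq c$.
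\end{lemma}
\begin{proof}
Put $L:=\log(1/c)$. Let $\chi$ equal $0$ on $[0,c]$, $\log(t/c)/L$ on $[c,1]$ and $1$ on $[1,\infty)$, and set $\Psi(x)_{i}:=\chi(\tau_{i}(x))x_{i}$. Only the Lipschitz bound needs proof, and by Fatou's lemma it is enough to consider finitely supported vectors. Along a unit speed segment, the derivative of $\Psi$ has norm at most
\[
1+\frac1L\Big(\sum_{i\colon c\leq\tau_{i}\leq1}\frac{x_{i}^{2}}{\tau_{i}^{2}}\Big)^{1/2}\leq1+\frac{\sqrt{2L+1}}{L}
\]
almost everywhere. Indeed, the last term of the sum is at most $1$, and each of the others equals $1-\tau_{i+1}^{2}/\tau_{i}^{2}\leq2\log(\tau_{i}/\tau_{i+1})$. Now take $c$ small.
\end{proof}

The coning operation in Step~2 below goes back to Brehm~\cite{Br}; see also Akopyan and Tarasov~\cite{AT}. We have to perform it infinitely often, and Step~1 supplies the compactness needed to pass to the limit.

\begin{lemma}\label{lem:hilbert}
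Let $X=\ell_{2}$, $\eta\in(0,1/11)$ and $\rho\in(0,1)$. There is $\alpha>0$ such that for every $f\in\M$ and $\ell\in(0,\rho/2]$ there is $g\in B(f,\ell)$ for which every $x\in C$ admits $z\in C$ with
\begin{equation}\label{eq:witness}
\alpha\ell\leq\norm{z-x}\leq\rho/2\qquad\text{and}\qquad\norm{g(z)-g(x)}\geq(1-10\eta)\norm{z-x}.
\end{equation}
\end{lemma}
\begin{proof}
Let $F$ be the set of $x\in C$ such that $\norm{f(z)-f(x)}\leq(1-\eta)\norm{z-x}$ for all $z\in C$ with $\ell\leq\norm{z-x}\leq\rho/2$. We may assume that $F\neq\emptyset$. Put
\[
\mu:=1-\frac{\eta\rho}{2D},\qquad K:=\frac{20}{1-\mu},\qquad\theta:=\frac{\eta}{4(K+2)},\qquad\kappa:=\frac{\theta(1-\mu)}{3}.
\]
Then $\norm{f(z)-f(x)}\leq\mu\norm{z-x}$ for all $x\in F$ and $z\in C$ with $\norm{z-x}\geq\ell$.

\emph{Step 1: preparation.} Let $\Gamma$ be a maximal $\ell$-separated subset of $F$ and extend $f|_{\Gamma}$ to a $\mu$-Lipschitz mapping $f_{0}\colon X\to C$. Put $U:=\{y\in C\colon\dist(y,F)\leq3\ell\}$. Let $y\in U$ and let $z\in C$ satisfy $\dist(z,F)\geq K\ell$. Choosing $\gamma\in\Gamma$ within $5\ell$ of $y$, we get
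\[
\norm{f_{0}(y)-f(z)}\leq5\ell+\mu\norm{z-\gamma}\leq\norm{z-y}.
\]
So some $f^{\flat}\in\M$ equals $f_{0}$ on $U$ and equals $f$ at all such $z$. As $f^{\flat}=f$ on $\Gamma$, we have $\supnorm{f^{\flat}-f}\leq2(K+2)\ell$. Hence $f':=(1-\theta)f+\theta f^{\flat}\in\M$ is within $\eta\ell/2$ of $f$ and is $(1-3\kappa)$-Lipschitz on $U$.

Take $c$ and $\Psi$ from Lemma~\ref{lem:tail}. Let $\zeta\colon X\to[0,1]$ be $(1/\ell)$-Lipschitz, equal to $1$ where $\dist(\cdot,F)\leq\ell$ and equal to $0$ where $\dist(\cdot,F)\geq2\ell$. The mapping
\[
\Phi(x):=x+\zeta(x)\big(\kappa\ell\,\Psi(x/(\kappa\ell))-x\big)
\]
is $(1+2\kappa)$-Lipschitz and moves points by at most $\kappa\ell$. Therefore $f_{1}:=f'\circ\pi\circ\Phi\colon X\to C$ is $(1-\kappa)$-Lipschitz where $\dist(\cdot,F)\leq5\ell/2$, is non-expansive on $X$, and is within $\eta\ell$ of $f$ on $C$. Moreover, for every $n$,
\begin{equation}\label{eq:compact}
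f_{1}\big(\{x\in X\colon\dist(x,F)\leq\ell,\ \tau_{n}(x)\leq c\kappa\ell\}\big)\quad\text{is relatively compact.}
\end{equation}

\emph{Step 2: coning.} Put
\[
\sigma:=\frac{c\kappa^{3}\ell}{24D},\quad\omega:=\frac{3\sigma}{\kappa},\quad r:=\frac{6\sigma}{\kappa^{2}}\leq\frac{c\kappa\ell}{4},\quad g_{0}:=(1-3\sigma)f_{1},\quad\beta:=g_{0}+3\sigma u.
\]
Both $g_{0}$ and $\beta$ map into $C$. Let $S$ be a maximal $\sigma$-separated subset of $F$; it is countable. For $a\in S$ and $y\in X$ we have
\begin{equation}\label{eq:slack}
\norm{g_{0}(y)-\beta(a)}\leq\norm{y-a}-\kappa\min\{\norm{y-a},\ell\}+3\sigma\leq\max\{\norm{y-a},\omega\}.
\end{equation}
Consider a non-expansive $g\colon X\to C$ which satisfies, as $g_{0}$ does,
\begin{equation}\label{eq:inv}
\norm{g(y)-g_{0}(v)}^{2}-\norm{y-v}^{2}\leq\omega^{2}\qquad\text{for all }y,v\in X.
\end{equation}
For $a\in S$ let $\Omega:=\{y\in X\colon\norm{g(y)-\beta(a)}>\norm{y-a}\}$. Since $\supnorm{g-g_{0}}\leq\omega$, the first inequality of \eqref{eq:slack} gives $\Omega\subseteq B_{X}(a,r)$. By Kirszbraun's theorem there is a non-expansive $g'\colon X\to C$ with $g'=g$ off $\Omega$ and $g'(a)=\beta(a)$. We say that $g'$ arises by \emph{coning at $a$} and that the points of $\Omega$ are \emph{affected}.

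For $y\in\Omega\setminus\{a\}$, follow the ray from $a$ through $y$ to the first point $z\notin\Omega$ beyond $y$. Then $\norm{g'(z)-g'(a)}=\norm{z-a}$, so $g'$ is an affine isometry on $[a,z]$. In particular,
\begin{equation}\label{eq:tight}
\norm{g'(y)-\beta(a)}=\norm{y-a}\qquad\text{and}\qquad g'(y)\in[\beta(a),g(z)].
\end{equation}
For $g'$, the left-hand side of \eqref{eq:inv} is affine along $[a,z]$. It is at most $\omega^{2}$ at $z$, and also at $a$ by \eqref{eq:slack}. So $g'$ satisfies \eqref{eq:inv} too.

Define the \emph{level} of $a\in S$ to be the least $n$ with $\tau_{n}(a)\leq2r$. For finite $A\subseteq S$, let $g_{A}$ arise from $g_{0}$ by coning at the points of $A$ in order of increasing level. Since $\beta$ is non-expansive, a point of $A$ is never affected after its own turn. Thus $g_{A}=\beta$ on $A$.

Fix $x\in X$ and $n$ with $\tau_{n}(x)\leq r$. Coning at points of level greater than $n$ does not affect $x$. Coning at points of level at most $n$ affects only the union $W$ of the balls of radius $r$ around them. By \eqref{eq:tight}, it keeps the values on $W$ in the closed convex hull of $g_{0}(W)\cup\beta(W)$, which is compact by \eqref{eq:compact}. Hence the values $g_{A}(x)$, as $A$ varies, form a relatively compact set.

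By a diagonal argument there are finite sets $A_{i}$ increasing to $S$ such that $g_{A_{i}}$ converges pointwise, in norm, to a non-expansive $g\colon X\to C$. We have $g=\beta$ on $S$ and, on $C$,
\[
\supnorm{g-f}\leq\omega+3\sigma D+\eta\ell\leq2\eta\ell.
\]

\emph{Step 3: verification of \eqref{eq:witness}.} If $x\notin F$, the last estimate gives $z$ with $\ell\leq\norm{z-x}\leq\rho/2$ and $\norm{g(z)-g(x)}\geq(1-5\eta)\norm{z-x}$.

Suppose that $y$ is within $\sigma$ of some $a\in S$. Then $\norm{g_{0}(y)-\beta(a)}\geq2\sigma>\norm{y-a}$. So for large $i$, the point $y$ is affected at least once in the construction of $g_{A_{i}}$. Applying \eqref{eq:tight} on the last such occasion, we find $a(y)\in S$ with
\[
\norm{y-a(y)}\leq r\qquad\text{and}\qquad\norm{g(y)-g(a(y))}\geq\norm{y-a(y)}-\eta^{3}\sigma.
\]
Let $x\in F$ and $a:=a(x)$. If $\norm{x-a}\geq\eta^{2}\sigma$, take $z:=a$. Otherwise choose $y\in C$ with $\norm{y-a}=\eta\sigma$.
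\begin{itemize}
\item If $a(y)=a$, take $z:=y$. Then $\norm{z-x}\geq\eta\sigma/2$ and $\norm{g(z)-g(x)}\geq\norm{z-x}-3\eta^{2}\sigma$.
\item If $a(y)\neq a$, take $z:=a(y)$. Then $\norm{z-x}\geq\sigma/2$ and $\norm{g(z)-g(x)}\geq\norm{z-x}-5\eta\sigma$.
\end{itemize}
In every case \eqref{eq:witness} holds with $\alpha:=\eta^{2}\sigma/\ell$, which does not depend on $f$ or $\ell$.
\end{proof}

\subsection{Finite-dimensional spaces.}
Here we mollify and add a saw-tooth oscillation, as is usual in convex integration.

\begin{lemma}\label{lem:finite}
Let $\dim X<\infty$ and let $C$ have non-empty interior. Then the conclusion of Lemma~\ref{lem:hilbert} holds for all points $x$ with $B_{X}(x,\rho)\subseteq C$.
\end{lemma}
\begin{proof}
Put $\eps:=\ell/(2D+1)$. Fix a smooth probability density $\omega$ compactly supported in the interior of $C$, and let
\[
f_{1}(x):=(1-\eps)\int f((1-\eps)x+\eps z)\,\omega(z)\,dz.
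\]
Then $f_{1}\colon C\to(1-\eps)C$ is smooth and non-expansive, and $\supnorm{f_{1}-f}\leq2D\eps$. Write $A(x)$ for its derivative at $x$.

Fix $x^{*}\in X^{*}$ of norm one and let $Pv:=x^{*}(v)u$. For operators $A$ with $\norm{A}\leq1-\eta$, put
\[
a_{\pm}(A):=\max\{a\geq0\colon\norm{A\pm aP}\leq1-\eta\}.
\]
These functions are concave and bounded. On $\{\norm{A}\leq1-2\eta\}$ they are therefore Lipschitz, and their values there lie in $[\eta,2]$. Let $\chi$ be a Lipschitz function with values in $[0,1]$, equal to $1$ for $\norm{A}\leq1-3\eta$ and to $0$ for $\norm{A}\geq1-2\eta$. Put $b_{\pm}(x):=(\chi a_{\pm})(A(x))$, interpreted as $0$ where $\chi$ vanishes. There is $K\geq1$, independent of $f$ and $\ell$, such that $x\mapsto A(x)$ and $b_{\pm}$ are $(K/\eps)$-Lipschitz.

Let $\delta:=\eta^{2}\eps/(16K)$, let $\tau(x)$ be the fractional part of $x^{*}(x)/\delta$, and define
\[
g:=f_{1}+qu,\qquad q(x):=\delta\min\{b_{+}(x)\tau(x),\,b_{-}(x)(1-\tau(x))\}.
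\]
The function $q$ is Lipschitz and $0\leq q\leq2\delta\leq\eps$. So $g$ maps into $C$ and $\supnorm{g-f}\leq\ell$. Almost everywhere on $\{q=0\}$ the derivative of $g$ is $A(x)$. Almost everywhere else it is within $K\delta/\eps\leq\eta$ of one of the operators $A(x)\pm b_{\pm}(x)P$, which have norm at most $1-\eta$. Thus $g\in\M$.

Let $B_{X}(x,\rho)\subseteq C$. If $\norm{A(x)}\geq1-3\eta$, take a unit vector $v$ at which $A(x)$ attains its norm and put $z:=x+(\delta/\eta)v$. Then $\norm{g(z)-g(x)}\geq(1-6\eta)\norm{z-x}$.

Otherwise $b_{\pm}(x)=a_{\pm}(A(x))$. On $B(x,\delta)$, the mapping $g$ is within $2K\delta^{2}/\eps=\eta^{2}\delta/8$ of
\[
G(y):=f_{1}(x)+A(x)(y-x)+\delta\min\{b_{+}(x)\tau(y),\,b_{-}(x)(1-\tau(y))\}\,u,
\]
and $G(x)=g(x)$. The point $x$ lies in a closed slab of $x^{*}$-width at least $\eta\delta/4$ on which $G$ is affine, with linear part of norm $1-\eta$. Let this norm be attained at the unit vector $v$. One of the points $z=x\pm(\eta\delta/8)v$ lies in the slab, and it satisfies $\norm{g(z)-g(x)}\geq(1-2\eta)\norm{z-x}$.
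\end{proof}

\section{Rigidity of non-expansive mappings.}\label{sec:rigid}
\subsection{The space.}
Let $Y$ be the orthogonal sum of the Euclidean spaces $\R^{d}$, $d\in\N$, with inner product $\langle\cdot,\cdot\rangle$ and Euclidean norm $|\cdot|$. Let $U_{d}:=\{\pm d^{-1/2}\}^{d}\subseteq\R^{d}$. Give $Y$ the norm $\norm{\cdot}_{Y}$ whose unit ball is the closed convex hull of
\[
\{y\colon|y|\leq1/2\}\cup\bigcup_{d}U_{d}.
\]
Then $|y|\leq\norm{y}_{Y}\leq2|y|$.

For $d,n\in\N$ let $Z_{d,n}$ be a copy of $\ell_{1}(U_{d})$ with unit vector basis $(w_{u})_{u\in U_{d}}$, and define $T_{d,n}\colon Z_{d,n}\to Y$ by $T_{d,n}w_{u}:=u$. Let $X$ consist of all $x=(y,(x_{d,n}))$ with $y\in Y$ and $x_{d,n}\in Z_{d,n}$ for which
\[
\norm{x}:=\max\Big\{\norm{y}_{Y}+\tfrac12\Big(\sum_{d,n}\norm{x_{d,n}}_{1}^{2}\Big)^{1/2},\ \sup_{d,n}\norm{T_{d,n}x_{d,n}}_{Y}\Big\}
\]
is finite. This space is isomorphic to an $\ell_{2}$-sum of finite-dimensional spaces, so it is separable and reflexive. It contains $Y$ isometrically, and deleting components does not increase the norm. We regard $T_{d,n}$ as the norm one operator $x\mapsto T_{d,n}x_{d,n}$ on $X$. For $v\in Y$ we write $\langle x,v\rangle:=\langle y,v\rangle$.

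Fix $d,n$ and drop them from $T$ and $Z$. Define $J\colon\R^{d}\to Z$ by
\[
Jv:=2^{-d}\sum_{u\in U_{d}}\langle v,u\rangle w_{u},
\]
and let $E=E_{d,n}$ be its range. Then $TJv=v/d$. Khintchine's inequality gives $|v|/\sqrt{3d}\leq\norm{Jv}_{1}\leq|v|/\sqrt d$. Hence $\norm{Jv}\leq|v|/\sqrt d$ and
\begin{equation}\label{eq:long}
\norm{Te}\leq\tfrac12\lambda_{d}\norm{e}_{1}\leq\lambda_{d}\norm{e}\quad\text{for }e\in E,\qquad\text{where }\lambda_{d}:=8/\sqrt d.
\end{equation}
The set for Theorems~\ref{thm:gauges} and~\ref{thm:no} is
\begin{equation}\label{eq:C}
C:=\{x\in B_{X}(0,1)\colon\dist_{\ell_{1}}(x_{d,n},E_{d,n})\leq1/n\text{ for all }d,n\}.
\end{equation}
By \eqref{eq:long},
\begin{equation}\label{eq:coarse}
\norm{T_{d,n}(z-y)}\leq\lambda_{d}\norm{z-y}+10/n\qquad\text{for }y,z\in C.
\end{equation}

Although $T$ is small on $E$, a single trace over $E$ controls the distance from $T$ to any other contraction. The argument is in the spirit of trace duality for minimal extensions~\cite{CM}. Let $(e_{i})$ be the standard basis of $\R^{d}$ and put $L:=24d2^{d}$.

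\begin{lemma}\label{lem:linear}
Let $V\supseteq Z$ be a subspace of $X$ and let $A\colon V\to X$ be linear with $\norm{A}\leq1$. Then $\norm{T|_{V}-A}\leq Lh$, where $h:=\sum_{i=1}^{d}\langle(T-A)Je_{i},e_{i}\rangle$.
\end{lemma}
\begin{proof}
Let $u\in U_{d}$. Every $y\neq u$ in the set generating the unit ball of $Y$ has $\langle y,u\rangle\leq1-1/(2d)$. Hence $\norm{y-u}_{Y}\leq4d(1-\langle y,u\rangle)$ on that set and, by convexity, on the unit ball. If $\norm{x}\leq1$, then also $(\sum\norm{x_{d',n'}}_{1}^{2})^{1/2}\leq2(1-\norm{y}_{Y})\leq2(1-\langle y,u\rangle)$. Therefore
\begin{equation}\label{eq:vertex}
\norm{x-u}\leq6d(1-\langle x,u\rangle)\qquad\text{whenever }\norm{x}\leq1.
\end{equation}
The numbers $a_{u}:=1-\langle Aw_{u},u\rangle$ are non-negative and their average is $h$. By \eqref{eq:vertex},
\[
\norm{(T-A)w_{u}}\leq6da_{u}\leq Lh/4.
\]
If $z\in V$ has $z_{d,n}=0$ and $\norm{z}\leq1/2$, then $\norm{w_{u}\pm z}\leq1$. Applying \eqref{eq:vertex} to both vectors $A(w_{u}\pm z)$ and adding gives $\norm{Az}\leq6da_{u}\leq Lh/4$, while $Tz=0$. Finally, every $x\in V$ with $\norm{x}\leq1$ has the form $x_{d,n}+2z$ with $\norm{x_{d,n}}_{1}\leq2$ and $z$ as above.
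\end{proof}

\subsection{Mappings close to $T$.}
For the rest of this section, $C$ may be any closed convex set with
\begin{equation}\label{eq:admissible}
\{Jv\colon|v|\leq1\}\subseteq C\subseteq B_{X}(0,1)\qquad\text{and}\qquad Z\subseteq\operatorname{span}C.
\end{equation}
The set \eqref{eq:C} qualifies for all $d,n$. The letter $K$ denotes constants depending only on $d$.

Fix $g\in\M$ and put $p:=T-g$, which is $2$-Lipschitz. Suppose that the disc $\Delta(x,r):=\{x+Jv\colon|v|\leq r\}$ lies in $C$. Let $p_{r}(x)$ be the average of $p$ over this disc, and let $h_{x}$ be the divergence of the Lipschitz vector field $v\mapsto(\langle p(x+Jv),e_{i}\rangle)_{i=1}^{d}$. Integrating by parts,
\begin{equation}\label{eq:m}
m(x,r):=r^{-d-1}\int_{|v|\leq r}h_{x}(v)(r-|v|)\,dv=r^{-d-1}\int_{|v|\leq r}\Big\langle p(x+Jv),\frac{v}{|v|}\Big\rangle dv.
\end{equation}
The last integral does not change when a constant is subtracted from $p$, so
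\begin{equation}\label{eq:mosc}
m(x,r)\leq K\osc(p,\Delta(x,r))/r.
\end{equation}

\begin{lemma}\label{lem:propagate}
Let $\Delta(x,r)$ and $\Delta(z,r)$ lie in $C$. Then $h_{x}\geq0$ almost everywhere on $\{|v|\leq r\}$, and:
\begin{enumerate}[(a)]
\item $m(z,r/2)\leq2^{d+1}m(x,r)$ if $\norm{z-x}\leq r/(2L)$;
\item $\norm{p_{\theta r}(z)-p_{\theta r}(x)}\leq K\theta^{-d}\norm{z-x}\max_{y\in[x,z]}m(y,r)$ for $0<\theta\leq1/2$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $V$ be spanned by finitely many points of $C$ and contain $Z$, $x$ and $z$. Then $C\cap V$ has non-empty interior in $V$. On $C\cap V$, the mapping $g$ is a uniform limit of the smooth, non-expansive mappings $y\mapsto\int_{V}g((1-\eps)y+\eps w)\omega(w)\,dw$, where $\omega$ is a smooth probability density compactly supported in that interior. All assertions pass to uniform limits, by \eqref{eq:m} and by convergence of the divergences as distributions. So we may assume that $g$ is smooth. Lemma~\ref{lem:linear} then gives
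\[
\norm{p'(y+Jv)}\leq Lh_{y}(v).
\]
In particular $h_{x}\geq0$. Statement (b) follows by integrating along $[x,z]$, since $r-|v|\geq r/2$ for $|v|\leq\theta r$.

For (a), let $y_{t}:=x+t(z-x)$, $r_{t}:=r-tr/2$ and $H(t):=r_{t}^{d+1}m(y_{t},r_{t})$. Differentiate in the centre using the second expression in \eqref{eq:m}, and in the radius using the first:
\[
H'(t)=\int_{|v|\leq r_{t}}\Big(\Big\langle p'(y_{t}+Jv)(z-x),\frac{v}{|v|}\Big\rangle-\frac r2\,h_{y_{t}}(v)\Big)dv\leq0.
\]
Hence $H(1)\leq H(0)$.
\end{proof}

\begin{lemma}\label{lem:key}
Let $t>0$ be sufficiently small in terms of $d$, let $y\in C$ and let $s\in(0,1]$. If $\osc(p,B(y,s))\leq t^{2d+2}s$, then there is $x\in B(y,s/2)$ with
\[
\norm{p(z)-p(x)}\leq t\norm{z-x}\qquad\text{for all }z\in B(y,s).
\]
If $y=0$, then $x$ can be taken in $\Delta(0,1)$.
\end{lemma}
\begin{proof}
Put $\theta:=t^{2}$ and $y_{0}:=(1-s/8)y$. By \eqref{eq:admissible}, the disc $\Delta(y_{0},s/8)$ lies in $B(y,s/4)$. So \eqref{eq:m} and \eqref{eq:mosc} give
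\[
\int_{|v|\leq s/16}h_{y_{0}}\leq K\theta^{d+1}s^{d}.
\]
By the weak type $(1,1)$ inequality for the Hardy--Littlewood maximal function, there is $v_{0}$ with $|v_{0}|\leq s/32$ such that the average of $h_{y_{0}}$ over every ball with centre $v_{0}$ and radius at most $s/32$ is at most $K\theta^{d+1}$. Thus $x:=y_{0}+Jv_{0}$ satisfies
\[
m(x,r)\leq K\theta^{d+1}\qquad\text{for }0<r\leq s/32.
\]

Let $z\in B(y,s)$ and $\ell:=\norm{z-x}>0$. If $\ell\geq\theta s/(64L)$, the hypothesis gives $\norm{p(z)-p(x)}\leq K\theta\ell$.

Otherwise put $r:=2L\ell\leq\theta s/32$ and $z':=(1-\theta)z+\theta x$. By convexity, the discs of radius $r$ centred on $[x,z']$ lie in $C$. Lemma~\ref{lem:propagate}(a) gives $m(\cdot,r/2)\leq K\theta^{d+1}$ on this segment. Then Lemma~\ref{lem:propagate}(b) gives
\[
\norm{p(z)-p(x)}\leq2\theta\ell+2\theta r+\norm{p_{\theta r/2}(z')-p_{\theta r/2}(x)}\leq K\theta\ell.
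\]
For small $t$ we have $K\theta\leq t$.
\end{proof}

We use the following cut-off of $T$. For $c\in X$ and $\varrho>0$ let
\[
b_{c,\varrho}(z):=\chi(z)\,T(z-c),\qquad\chi(z):=(1-\norm{z-c}/\varrho)_{+}.
\]
It is non-expansive. Indeed,
\begin{equation}\label{eq:bump}
b_{c,\varrho}(z)-b_{c,\varrho}(y)=\chi(z)T(z-y)+(\chi(z)-\chi(y))T(y-c),
\end{equation}
and for $\norm{y-c}\leq\norm{z-c}\leq\varrho$ this has norm at most $(\chi(z)+\norm{y-c}/\varrho)\norm{z-y}\leq\norm{z-y}$. Also
\begin{equation}\label{eq:bumposc}
\osc(T-b_{c,\varrho},B_{X}(c,r))\leq2r^{2}/\varrho\qquad\text{for }r\leq\varrho.
\end{equation}

\section{Porosity.}\label{sec:porosity}
\subsection{Proving Theorem~\ref{thm:main} and the sufficiency in Theorem~\ref{thm:gauges}.}
We first construct $\NN$ from $\xi$ alone. For each rational $\lambda\in(0,1)$ fix $\mu,\nu$ with $\lambda<\mu<\nu<1$, and put $\psi(r):=r\xi(r)^{-\nu}$. This function tends to $0$ at $0$. Let $\NN_{\lambda,m}$ be the set of $h\in\M$ for which there is no $r<1/m$ such that
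\[
\{\gamma\in C\colon B(\gamma,r)\cap F_{\lambda,1/m}(h)=\emptyset\}\quad\text{is $\psi(r)$-dense in $C$.}
\]
Let $f\in\M$ and let $r$ be small. Apply Lemma~\ref{lem:banach} with $\delta:=5r/\kappa$ and $\eps:=a\xi(r)$, where the constant $a\geq1$ is chosen so that $\delta\leq\eps$ for all small $r$. Then $s\leq(5/\kappa)r\xi(r)^{-\mu}$, so $3s\leq\psi(r)$ and $s+r\leq1/m$ for small $r$. By Lemma~\ref{lem:stable}, the ball $B(g,r)$ misses $\NN_{\lambda,m}$, and $\supnorm{g-f}\leq(D+2)a\xi(r)$. Hence $\NN:=\bigcup_{\lambda,m}\NN_{\lambda,m}$ is $\sigma$-$\xi$-lower porous.

Let $f\notin\NN$. The sets $F_{\lambda,1/m}(f)$ increase with $m$, so each of them is $\langle\psi\rangle$-porous. Now suppose that $\phi$ satisfies (ii). For small $r$ and $t\in[r,\psi(r)]$, concavity gives $\xi(t)\leq\xi(r)^{1-\nu}$, and so
\[
\phi(t)\geq t\,\xi(r)^{-c(1-\nu)}.
\]
Thus $\phi^{(n)}(r)\geq\psi(r)$ for small $r$ as soon as $nc(1-\nu)\geq\nu$. By Lemma~\ref{lem:zaj}, every $F_{\lambda,1/m}(f)$ is $\sigma$-$\phi$-upper porous, and hence so is $C\setminus R(f)$.

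This proves that (ii) implies (i). Theorem~\ref{thm:main} is the case $\xi(t)=t$, $\phi(t)=t^{p}$, $c=1-p$.\qed

\subsection{Proving Theorem~\ref{thm:all}.}
For (a) we may take $X=\ell_{2}$. Fix $\eta$ and $\rho$ and put $\lambda:=1-11\eta$. Given $f$ and small $\ell$, take $g\in B(f,\ell)$ from Lemma~\ref{lem:hilbert}. Lemma~\ref{lem:stable}, with $r:=\eta\alpha\ell/5$, shows that $F_{\lambda,\rho}(h)=\emptyset$ for all $h\in B(g,r)$. So $\{h\colon F_{\lambda,\rho}(h)\neq\emptyset\}$ is lower porous. Now take the union over rational $\eta$ and $\rho$.

For (b), translate $C$ to contain $0$ and replace $X$ by the span of $C$. By Lemma~\ref{lem:finite}, the same argument applies to the part of $F_{\lambda,\rho}(h)$ where $B_{X}(x,\rho)\subseteq C$.

For (c) we use the notation of Section~\ref{sec:rigid} with $d=1024$ and $n=1$, so that $\lambda_{d}=1/4$. Let $V:=\R^{d}\oplus Z$, fix $u\in U_{d}$ and put
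\[
C:=\Delta(0,1)+\{t(u/2+w)\colon t\in[0,1],\ w\in V,\ \norm{w}\leq1/20\}.
\]
This compact convex set satisfies \eqref{eq:admissible}.

For $x\in\Delta(0,1)$ and $z\in C$, write $z-x=e+t(u/2+w)$ with $e\in E$, and put $M:=\max\{\norm{e},t/2\}$. Then $\norm{z-x}\geq0.9M$, while $\norm{T(z-x)}\leq0.35M$ by \eqref{eq:long}. So $\lip(T|_{C},x)\leq1/2$ for every $x\in\Delta(0,1)$.

The mapping $f:=u/2+b_{0,1/20}$ belongs to $\M(C)$. Fix $t\leq1/4$ as in Lemma~\ref{lem:key}. By \eqref{eq:bumposc} there is $s>0$ such that $\osc(T-g,B(0,s))\leq t^{2d+2}s$ for all $g$ in a neighbourhood of $f$. For each such $g$, Lemma~\ref{lem:key} provides $x\in\Delta(0,1)$ with $\lip(g,x)\leq3/4$.\qed

\subsection{A game in $\M$.}
From now on $C$ is the set \eqref{eq:C}. Fix a unit vector $e_{d,n}$ in each $E_{d,n}$; these vectors lie in $C$ and are $1$-separated. We first show how to place many copies of the operators $T_{d,n}$ in a given mapping.

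\begin{lemma}\label{lem:plant}
Let $g\in\M$, $d,N\in\N$ and $s\in(0,1/12]$, and let $\Gamma\subseteq C$ be $3s$-separated. For $\gamma\in\Gamma$ put $c_{\gamma,n}:=(1-s^{2}/4)\gamma+(s^{2}/4)e_{d,n}$. There are $g'\in B(g,2s)$ and a $(1-s)^{-1}$-Lipschitz mapping $\Phi\colon C\to C$, moving points by at most $s^{2}$, such that
\begin{enumerate}[(a)]
\item $\osc(T_{d,n}-g',B(c_{\gamma,n},s^{4}))\leq2s^{5}$ for all $\gamma\in\Gamma$ and $n\geq N$;
\item $\norm{g'(z)-g'(y)}\leq\norm{g(\Phi(z))-g(\Phi(y))}+2\lambda_{d}\norm{z-y}+20/N$ for all $y,z\in C$.
\end{enumerate}
\end{lemma}
\begin{proof}
Obtain $\Phi$ by applying Lemma~\ref{lem:flat} to the identity, with $\mu=1$, $\eps=s$ and $\delta=s^{2}$. The balls $B(c_{\gamma,n},s^{3})$ are at least $s^{3}$ apart, and each lies in a ball $B(\gamma,s^{2})$, on which $\Phi$ is constant. Let $b$ be the sum of the mappings $b_{c_{\gamma,n},s^{3}}$, formed with $T_{d,n}$, over $\gamma\in\Gamma$ and $n\geq N$. Put
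\[
g':=(1-s)\,g\circ\Phi+b.
\]
Since $C$ contains the unit ball of $Y$, the mapping $b$ takes values in $sC$. It follows that $g'\in B(g,2s)$. Statement (a) is \eqref{eq:bumposc}.

For (b) it suffices to show that $\norm{b(z)-b(y)}\leq2\lambda_{d}\norm{z-y}+20/N$. If $y$ and $z$ lie in different balls $B(c_{\gamma,n},s^{3})$, this follows from \eqref{eq:coarse} and $\norm{z-y}\geq s^{3}$. Otherwise only one summand is involved. It then follows from \eqref{eq:bump} and \eqref{eq:coarse}, with $y$ taken to be the point nearer to the centre.
\end{proof}

Consider the following game. In round $k\geq1$ an opponent chooses a ball $B(g_{k},\delta_{k})$ in $\M$, and we reply with a ball $B(f_{k},\eps_{k})$ inside it. The opponent must respect $\delta_{1}\leq1$, $\delta_{k+1}\leq\eps_{k}$ and $B(g_{k+1},\delta_{k+1})\subseteq B(f_{k},\eps_{k})$.

\begin{lemma}\label{lem:game}
There are exponents $\beta_{k}\geq2$ and a rule with the following properties. In round $k$, for any choice of $\tau_{k}>0$ below a threshold depending only on $k$ and $\delta_{k}$, the rule provides a legal reply with $\eps_{k}=\tau_{k}^{\beta_{k}}$. Suppose that the rule is always followed, and let $f$ be the common point of the balls. Then $R_{0}(f)$ is not $\sigma$-$\phi$-upper porous for any gauge $\phi$ with
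\begin{equation}\label{eq:phi}
\phi(\tau_{k}\delta_{k+1})\leq\sqrt{\tau_{k}}\,\delta_{k+1}\qquad\text{for all }k.
\end{equation}
\end{lemma}
\begin{proof}
We require $\tau_{k}\leq\delta_{k}/100$, and that $\tau_{k}\leq1/k$ is sufficiently small in terms of $k$ for the estimates below.

\emph{Step 1: the rule.} Put $d_{k}:=k^{4}$ and $\sigma_{k}:=\delta_{k}/10$, and define
\begin{gather*}
t_{k,0}:=\tau_{k}^{2},\qquad t_{k,j+1}:=t_{k,j}^{2d_{k}+4}\quad(0\leq j\leq k+1),\\
s_{k,k}:=t_{k,k+2}^{2},\qquad s_{k,j-1}:=s_{k,j}^{7}\quad(k\geq j\geq1),\\
\eps_{k}:=s_{k,0}^{7},\qquad n_{k}:=\lceil30(k+1)/\eps_{k}\rceil.
\end{gather*}
Thus $\eps_{k}=\tau_{k}^{\beta_{k}}$ with $\beta_{k}$ depending only on $k$, and $n_{k}$ increases with $k$.

Let $\tilde g_{1}:=g_{1}$. For $k\geq2$ let $\tilde g_{k}(x)$ be the average of $g_{k}$ over the disc $\Delta((1-2\sigma_{k})x,\sigma_{k})$ associated with the indices $(d_{k-1},n_{k})$. Then $\tilde g_{k}\in B(g_{k},3\sigma_{k})$.

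Starting from $\tilde g_{k}$, apply Lemma~\ref{lem:plant} successively for $j=k,k-1,\dots,0$, with $d=d_{k}$, $N=n_{k}$, $s=s_{k,j}$ and a maximal $3s_{k,j}$-separated set $\Gamma_{k,j}\subseteq C$. Call the result $f_{k}$. Then $B(f_{k},\eps_{k})\subseteq B(g_{k},\delta_{k})$. Composing the mappings $\Phi$, we obtain a $2$-Lipschitz $\Phi_{k}\colon C\to C$, moving points by at most $\sigma_{k}$, such that
\begin{equation}\label{eq:fk}
\norm{f_{k}(z)-f_{k}(y)}\leq\norm{\tilde g_{k}(\Phi_{k}(z))-\tilde g_{k}(\Phi_{k}(y))}+4(k+1)\lambda_{d_{k}}\norm{z-y}+\frac{20(k+1)}{n_{k}}.
\end{equation}

\emph{Step 2: sites and their children.} For $\gamma\in\Gamma_{k,j}$, we call the ball $Q=B(\gamma,s_{k,j})$, labelled by $k$ and $j$, a \emph{site of round $k$ and rank $j$}. We put $\rho(Q):=s_{k,j}^{5}$.

Fix a site $Q$ of round $k$, with centre $\gamma$ and radius $s$. Until the end of Step~4 we abbreviate
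\begin{gather*}
\rho:=\rho(Q),\quad r:=s^{4},\quad c:=c_{\gamma,n_{k+1}},\quad\tau:=\tau_{k},\quad t_{j}:=t_{k,j},\quad\sigma:=\sigma_{k+1},\\
d:=d_{k},\quad T:=T_{d_{k},n_{k+1}},\quad p:=T-g_{k+1}.
\end{gather*}
Note that $\sigma\leq\tau\rho$ and $\rho\leq\tau r$. The mapping $g_{k+1}$ is within $4s^{7}$ of the mapping obtained just after $\gamma$ was treated in Step~1. So Lemma~\ref{lem:plant}(a) gives
\[
\osc(p,B(c,r))\leq3sr\leq t_{k+2}\,r.
\]
For $0\leq j\leq k+1$ let $G_{j}$ be the set of $x\in B(c,r/2+3(k+1-j)\rho)$ such that
\[
\norm{p(z)-p(x)}\leq t_{j}\norm{z-x}\qquad\text{for all }z\in B(c,r).
\]
These sets decrease with $j$, and $G_{k+1}\neq\emptyset$ by Lemma~\ref{lem:key}. Also $B(x,5\rho)\subseteq B(c,r)$ for $x\in G_{0}$. We claim that
\begin{equation}\label{eq:ladder}
B(y,t_{0}\norm{y-x})\cap G_{j}\neq\emptyset\qquad\text{for }x\in G_{j+1}\text{ and }y\in B(x,2\rho).
\end{equation}
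Put $\ell:=\norm{y-x}$, which we may assume to be positive. Then
\[
\osc(p,B(y,t_{0}\ell))\leq4t_{j+1}\ell\leq t_{j}^{2d+2}\,t_{0}\ell.
\]
Lemma~\ref{lem:key} gives $x'\in B(y,t_{0}\ell/2)$ which satisfies the inequality defining $G_{j}$ for $z\in B(y,t_{0}\ell)$. For the other $z\in B(c,r)$ we have $\norm{z-x'}\geq t_{0}\ell/2$, so
\[
\norm{p(z)-p(x')}\leq t_{j+1}(\norm{z-x'}+3\ell)\leq t_{j+1}(1+6/t_{0})\norm{z-x'}\leq t_{j}\norm{z-x'}.
\]
Since $\norm{x'-x}\leq3\rho$, we get $x'\in G_{j}$. This proves \eqref{eq:ladder}.

A site of round $k+1$ and rank $j$ is a \emph{child} of $Q$ if its centre is at distance at most $(k+2-j)\sigma$ from $G_{j}$. Children of $Q$ are contained in $B(c,r)\subseteq Q$, and $Q$ has a child of the top rank $k+1$. A \emph{chain} is an infinite sequence of sites, each a child of its predecessor. Its \emph{limit} is the unique point common to its members.

\emph{Step 3: limits of chains belong to $R_{0}(f)$.} We first show that, for $x\in G_{0}$,
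\begin{equation}\label{eq:calm}
\norm{\tilde g_{k+1}(z)-\tilde g_{k+1}(y)}\leq\norm{T(z-y)}+\tau\norm{z-y}
\end{equation}
whenever $y\in B(x,(k+4)\sigma)$ and $z\in B(x,3\rho)$. We have
\[
\tilde g_{k+1}(z)=(1-2\sigma)Tz-p_{\sigma}((1-2\sigma)z),
\]
and the disc $\Delta((1-2\sigma)z,2\sigma)$ lies in $B(z,4\sigma)$. If $\norm{z-y}\geq\sigma$, the definition of $G_{0}$ bounds the difference of the two $p_{\sigma}$ terms by
\[
t_{0}(\norm{z-x}+\norm{y-x}+8\sigma)\leq(2k+17)t_{0}\norm{z-y}.
\]
If $\norm{z-y}\leq\sigma$, then \eqref{eq:mosc} gives $m((1-2\sigma)w,2\sigma)\leq K(k+9)t_{0}$ for $w\in[y,z]$. Lemma~\ref{lem:propagate}(b), with $\theta=1/2$, then bounds the same difference by $K(k+9)t_{0}\norm{z-y}$. Here $K$ depends only on $d_{k}$. As $t_{0}=\tau^{2}$, \eqref{eq:calm} follows.

Now let $Q'$ be a child of $Q$, let $x'\in Q'$, and let $y\in C$ satisfy
\begin{equation}\label{eq:range}
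\rho(Q')\leq\ell:=\norm{y-x'}\leq\rho(Q).
\end{equation}
The point $x'$ is within $(k+3)\sigma$ of some $x\in G_{0}$, so \eqref{eq:calm} applies to $\Phi_{k+1}(x')$ and $\Phi_{k+1}(y)$. Combining it with \eqref{eq:coarse}, \eqref{eq:fk} and $\supnorm{f-f_{k+1}}\leq\eps_{k+1}$, we get
\[
\norm{f(y)-f(x')}\leq\big(2\lambda_{d_{k}}+2\tau_{k}+4(k+2)\lambda_{d_{k+1}}\big)\ell+3\eps_{k+1}.
\]
We have $3\eps_{k+1}\leq\tau_{k+1}\rho(Q')\leq\tau_{k+1}\ell$ and $\lambda_{d_{k}}=8/k^{2}$. So the right-hand side is $o(1)\ell$ as $k\to\infty$. Along a chain, the ranges \eqref{eq:range} cover all small $\ell>0$. Hence its limit belongs to $R_{0}(f)$.

\emph{Step 4: children are abundant.} Let $Q'$, $x'$, $y$ and $\ell$ be as in \eqref{eq:range}, and let $Q'$ have rank $j+1\geq1$. We claim that $Q$ has a child of rank $j$ contained in a ball $B(y,q)$ with
\begin{equation}\label{eq:dense}
\phi(q)\leq\big(20\sqrt{\tau_{k}}+\sqrt{\tau_{k+1}}\big)\ell.
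\end{equation}
Put $s':=s_{k+1,j}$, so that $4s'\leq\min\{\tau_{k+1}\ell,\sigma/10\}$. Choose $x\in G_{j+1}$ with $\norm{x-x'}\leq(k+1-j)\sigma+\sigma/10$.

If $\ell\leq\sigma/2$, take a point of $\Gamma_{k+1,j}$ within $3s'$ of $y$. It is within $(k+2-j)\sigma$ of $x\in G_{j}$, so it is the centre of a child. Here we may take $q=\tau_{k+1}\ell$.

If $\ell>\sigma/2$, then $\norm{y-x}\leq\min\{(2k+5)\ell,2\rho\}$. By \eqref{eq:ladder}, some point of $G_{j}$ is within $\tau_{k}\ell$ of $y$. A point of $\Gamma_{k+1,j}$ within $3s'$ of it is the centre of a child. Here we may take $q=\tau_{k}\ell+\tau_{k+1}\ell$.

Since $\ell\geq\rho(Q')\geq\delta_{k+2}$, concavity and \eqref{eq:phi} give $\phi(\tau_{k+1}\ell)\leq\sqrt{\tau_{k+1}}\,\ell$. In the second case $\ell>\delta_{k+1}/20$, so likewise $\phi(\tau_{k}\ell)\leq20\sqrt{\tau_{k}}\,\ell$. This proves \eqref{eq:dense}.

\emph{Step 5: conclusion.} We follow the proof of Foran's lemma~\cite{F}; see also~\cite{Z2}. For a site $Q$ of round at least $i$, let $\Lambda(Q,i)$ be the set of limits of chains which start at $Q$ and whose later members all have rank at least $i$. It is non-empty, because children of top rank always exist. If $Q'$ is a later member of such a chain, then Step~4 shows that
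\begin{equation}\label{eq:nonporous}
\phi\big(\dist(y,\Lambda(Q,i))\big)=o(\norm{y-x})\quad\text{as }y\to x,\qquad\text{for every }x\in\Lambda(Q',i+1),
\end{equation}
where $\phi(0):=0$. Indeed, each child provided by Step~4 has rank at least $i$, and so it contains a point of $\Lambda(Q,i)$.

Let $P_{1},P_{2},\dots$ be $\phi$-upper porous sets, and let $Q_{1}$ be any site of round $1$. Given $Q_{i}$, we choose a later member $Q_{i+1}$ of one of the chains defining $\Lambda(Q_{i},i)$ so that
\[
\Lambda(Q_{i+1},i+1)\cap P_{i}=\emptyset.
\]
If some point of $\Lambda(Q_{i},i)$ lies outside $\overline{P_{i}}$, take a member of its chain which is so small that it misses $P_{i}$. Otherwise $\Lambda(Q_{i},i)\subseteq\overline{P_{i}}$, and we take any child of $Q_{i}$ of top rank. In this case every ball $B(y,r)$ missing $P_{i}$ has $r\leq\dist(y,\Lambda(Q_{i},i))$. By \eqref{eq:nonporous}, $P_{i}$ is not $\phi$-upper porous at any point of $\Lambda(Q_{i+1},i+1)$, so it contains no such point.

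The sites $Q_{i}$ lie on a single chain, whose limit belongs to every $\Lambda(Q_{i},i)$. By Step~3, this limit is a point of $R_{0}(f)\setminus\bigcup_{i}P_{i}$.
\end{proof}

\subsection{Proving Theorem~\ref{thm:no} and the necessity in Theorem~\ref{thm:gauges}.}
\begin{proof}[Proof of Theorem~\ref{thm:no}]
For $\phi(t)=t$, condition \eqref{eq:phi} holds whatever the opponent does. Consider the Banach--Mazur game in $\M$ whose target is the set of $f$ for which $R_{0}(f)$ is not $\sigma$-upper porous. Inside each open set played by the first player, the second player chooses a small ball $B(g_{k},\delta_{k})$ and answers with the open ball of centre $f_{k}$ and radius $\eps_{k}$. By Lemma~\ref{lem:game} this strategy wins. A target set for which the second player has a winning strategy is residual~\cite[Theorem~8.33]{K}.
\end{proof}

\begin{proof}[Proof that (i) implies (ii) in Theorem~\ref{thm:gauges}]
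Suppose that (ii) fails. Let $C$ be the set \eqref{eq:C} and let $\NN\subseteq\M$ be $\sigma$-$\xi$-lower porous. Write $\NN=\bigcup_{k}\NN_{k}$, where the constant and the threshold in the definition of lower porosity are uniform on each $\NN_{k}$.

Then there is $K_{k}$ with the following property for all sufficiently small $\delta$, uniformly in $f\in\M$: we have $\delta\leq K_{k}\xi(\delta)$, and $B(f,K_{k}\xi(\delta))$ contains a ball of radius $\delta$ which misses $\NN_{k}$. Indeed, either $B(f,\delta)$ misses $\NN_{k}$, or we can use the porosity of $\NN_{k}$ at a point of that ball.

We play both sides of the game, starting with any ball. In round $k$ write $\beta:=\beta_{k}$. Since (ii) fails, there are arbitrarily small $t$ with $\phi(t)<t\,\xi(t)^{-1/(4\beta)}$. For such a $t$ put
\[
\tau_{k}:=\xi(t)^{1/(2\beta)},\qquad\delta_{k+1}:=t/\tau_{k}.
\]
Both numbers tend to $0$ with $t$. If $t$ is small enough, then $\tau_{k}$ is below the threshold of Lemma~\ref{lem:game} and
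\[
K_{k}\xi(\delta_{k+1})\leq K_{k}\xi(t)/\tau_{k}=K_{k}\tau_{k}^{2\beta-1}\leq\tau_{k}^{\beta}=\eps_{k}.
\]
So, after the reply $B(f_{k},\eps_{k})$, the opponent has a legal move $B(g_{k+1},\delta_{k+1})$ which misses $\NN_{k}$. Moreover,
\[
\phi(\tau_{k}\delta_{k+1})=\phi(t)\leq t\,\tau_{k}^{-1/2}=\sqrt{\tau_{k}}\,\delta_{k+1},
\]
which is \eqref{eq:phi}. The resulting mapping $f$ lies outside $\NN$. By Lemma~\ref{lem:game}, the set $R_{0}(f)\subseteq C\setminus R(f)$ is not $\sigma$-$\phi$-upper porous. Hence (i) fails.
\end{proof}

\end{document}
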